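\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}

\begin{document}

\title[A direct comparison of BMO spaces]
{A direct comparison of the classical BMO with the BMO spaces
of the Dirichlet and Neumann Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Mathematics Subject Classification:} 42B35, 35K08.}
\thanks{{\it Key words and phrases:} BMO space, heat semigroup,
Dirichlet Laplacian, Neumann Laplacian.}

\begin{abstract}
Deng, Duong, Sikora and Yan proved that the classical BMO space lies
strictly between the BMO spaces of the Dirichlet and Neumann Laplacians,
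and is not comparable with that of the Dirichlet--Neumann Laplacian.
We give a short proof of this theorem from the formulas for the heat
kernels. It uses neither Hardy spaces, nor BMO spaces on half spaces,
nor the heat semigroup characterization of BMO. The one delicate
inclusion is obtained by summing a geometric series of Lipschitz
constants.
\end{abstract}

\maketitle

\section{Introduction}

Write $u_B$ for the mean of a function $u$ over a ball $B\subset\Rn$.
The space $\BMO=\BMO(\Rn)$ of John and Nirenberg \cite{JN} consists of
the locally integrable functions for which
$$
\|f\|_{\BMO}=\sup_B\,|f-f_B|_B<\infty .
$$
Given an operator $L$ whose heat kernel has Gaussian decay, Duong and
Yan \cite{DY1,DY2} defined a space $\BMO_L$ by measuring, on a ball of
radius $r$, the distance from $f$ to $e^{-r^2L}f$ instead of the
distance to $f_B$.

For the Laplacian this construction returns the classical space
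\cite[Theorem~2.15]{DY1}. Deng, Duong, Sikora and Yan
\cite[Theorem~4.1]{DDSY} showed that the three other possible relations
appear once $\Rn$ is cut along a hyperplane:

\smallskip
Dirichlet conditions on both sides make $\BMO_L$ strictly smaller than
$\BMO$;

Neumann conditions on both sides make it strictly larger;

one condition of each kind makes the two spaces incomparable.
\smallskip

Their proof first compares restrictions and zero extensions of BMO
functions with even and odd extensions, using $H^1$--BMO duality on
$\Rn$ and on the half space \cite{CKS,ART}. It then identifies these
spaces with the semigroup BMO spaces of a half space, by reflection and
\cite[Theorem~2.15]{DY1}, and finally glues the two half spaces
together. The later papers \cite{LW,CY} build on these identifications.
A weighted version for the Neumann Laplacian is proved in \cite{DHLWY},
again through Hardy space duality.

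The purpose of this paper is to prove the comparison theorem without
any of these steps. The main point is the inclusion of the Dirichlet
space in $\BMO$. If $f$ belongs to that space and $P_t$ is the
Dirichlet semigroup, then $P_sf-P_{2s}f$ has Lipschitz constant
$O(s^{-1/2})$ on all of $\Rn$ and vanishes on the hyperplane. These
bounds are summable over large dyadic $s$, so $P_sf$ tends to a
function $h$ fixed by the semigroup. In the decomposition
$$
f-h=(f-P_{r^2}f)+(P_{r^2}f-h)
$$
on a ball of radius $r$, the first term is bounded in mean by
hypothesis, and the second has Lipschitz constant $O(1/r)$. Hence
$f-h\in\BMO$.

The closest earlier argument that we know is due to Song, Tian and Yan
\cite[Theorem~2.2]{STY}, who subtract $\lim_{t\to\infty}e^{-tL}f$ in
order to identify Campanato spaces associated with $L$ with Morrey
spaces. The underlying dyadic estimates of $e^{-sL}f-e^{-tL}f$ go back
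to \cite{DY1,DXY}. In the Morrey range the increments are summable in
$L^\infty$, whereas at the BMO endpoint those estimates only show that
they are bounded. What we add is to sum their Lipschitz constants
instead, and to recover convergence from the boundary condition. For
the inclusion of $\BMO$ in the Neumann space we reproduce the standard
argument (see \cite[Proposition~3.1]{Ma} and
\cite[Proposition~2.5]{DY1}). The two counterexamples are those of
\cite{DDSY}, with $\log|x|$ in place of $\log|x_n|$; we check them
directly from the definitions.

Section~2 contains the definitions and the kernel bounds, and Section~3
the statement and proof of the theorem. Section~4, which is not needed
for that proof, shows that the same argument also gives the result of
Duong and Yan for the Laplacian.

\section{Preliminaries}

Throughout, $n\ge1$, and $C$ denotes constants depending only on $n$.
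We write $\Lip(u)$ for the Lipschitz constant of $u$ on $\Rn$, and
$g_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. Let $\M$ be the set of
measurable $f$ such that
$\int_{\Rn}|f(x)|^2(1+|x|^{n+d})^{-1}dx<\infty$ for some $d>0$.

\subsection{Means over balls}

Let $B$ be a ball of radius $r$ and let $x\in B$. The function
$g_{2r^2}(x-\cdot)$ is at most $C/|B|$ on $B$, and at most
$C4^{-k}/|2^kB|$ on $2^kB\setminus2^{k-1}B$ for $k\ge1$. Therefore
\begin{equation}\label{gauss}
(g_{2r^2}*|u|)(x)\le C\sum_{k\ge0}4^{-k}|u|_{2^kB}.
\end{equation}
If $f\in\BMO$, then $|f_{2B}-f_B|\le2^n\|f\|_{\BMO}$ for every ball,
and so
\begin{equation}\label{growth}
|f-f_B|_{2^kB}\le C(k+1)\|f\|_{\BMO}.
\end{equation}

We quote two textbook facts \cite[Chapter~IV, \S1]{St}: the function
$\log|x|$ is in $\BMO$, and $(|f-f_B|^2)_B\le C\|f\|_{\BMO}^2$ for
$f\in\BMO$. The second serves only to give, together with
\eqref{growth}, the inclusion $\BMO\subset\M$.

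\subsection{Dirichlet and Neumann Laplacians}

Let $\Rn_\pm=\{x:\pm x_n>0\}$, let $\chi$ be the indicator function of
$\Rn_+$, and put $\tilde y=(y_1,\dots,y_{n-1},-y_n)$. The operators
$\Delta_D$, $\Delta_N$ and $\Delta_{DN}$ act as
$\Delta=-\sum_j\partial_j^2$ on each half space separately. The
boundary condition is Dirichlet on both for $\Delta_D$, and Neumann on
both for $\Delta_N$. For $\Delta_{DN}$ it is Neumann on $\Rn_+$ and
Dirichlet on $\Rn_-$.

Let $L$ be one of these operators and $P_t=e^{-tL}$. If $x$ and $y$ lie
in the same open half space, the kernel of $P_t$ is
\begin{equation}\label{kernel}
p_t(x,y)=g_t(x-y)\pm g_t(x-\tilde y),
\end{equation}
with the plus sign on a Neumann half space and the minus sign on a
Dirichlet one. Otherwise $p_t(x,y)=0$. In \eqref{kernel} we have
$|x-\tilde y|\ge|x-y|$. Hence $p_t\ge0$ and
\begin{equation}\label{bound}
p_t(x,y)+\sqrt t\,|\nabla_xp_t(x,y)|\le Cg_{2t}(x-y),\qquad x_n\ne0.
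\end{equation}
For $u\in\M$, the Cauchy--Schwarz inequality now shows that $P_t|u|$
is bounded by a polynomial. So $P_t$ acts on $\M$, and
$P_sP_t=P_{s+t}$ there by Fubini's theorem. We read off three more
properties from \eqref{kernel}.

\medskip
($\alpha$) Let $L=\Delta_D$ and $u\in\M$. Then $P_tu$ is smooth on each
closed half space and vanishes on their common boundary $\{x_n=0\}$.
Thus the gradient bound \eqref{bound} gives a Lipschitz bound on the
whole of $\Rn$:
\begin{equation}\label{lip}
\Lip(P_tu)\le Ct^{-1/2}\,\big\|g_{2t}*|u|\big\|_\infty .
\end{equation}

($\beta$) If $L=\Delta_N$, then $P_t1=1$ almost everywhere. If
$L=\Delta_D$ or $\Delta_{DN}$, then $P_t1<1$ on $\Rn_-$.

\medskip
($\gamma$) For all three operators,
$(P_{r^2}u)(rx)=P_1[u(r\,\cdot)](x)$. Moreover,
$$
e^{-t\Delta_{DN}}(\chi u)=e^{-t\Delta_N}(\chi u)
=\chi\,e^{-t\Delta_N}u .
$$

\subsection{BMO spaces associated with operators}

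We use the definition of \cite{DY1} in the form given in \cite{DDSY}.

\begin{definition}
A function $f\in\M$ belongs to $\BMO_L$ if
$$
\|f\|_{\BMO_L}=\sup_{z\in\Rn,\ r>0}|f-P_{r^2}f|_{B(z,r)}<\infty .
$$
\end{definition}

This seminorm vanishes on
$$
\K_L=\{h\in\M:\ P_th=h \text{ a.e. for every } t>0\}.
$$
As in \cite[Section~2.3]{DDSY}, functions that differ by an element of
$\K_L$ are identified in $\BMO_L$. Accordingly, $\BMO_L\subset\BMO$
means that every class has a representative in $\BMO$. This convention
cannot be dropped, since $x_n$ lies in $\K_{\Delta_D}$ but not in
$\BMO$. Note that each $h\in\K_L$ is locally bounded, because $h=P_1h$.

\section{Comparison of the classical BMO with the Dirichlet and
Neumann BMO spaces}

Put $\ell(x)=\log|x|$. The following is Theorem~4.1 of \cite{DDSY},
with the norm estimates and the role of $\K_L$ made explicit.

\begin{theorem}\label{main}
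On $\Rn$ we have
$$
\BMO_{\Delta_D}\subsetneqq\BMO\subsetneqq\BMO_{\Delta_N},
$$
$$
\BMO\not\subseteq\BMO_{\Delta_{DN}},\qquad
\BMO_{\Delta_{DN}}\not\subseteq\BMO .
$$
More precisely:

{\rm (i)} For each $f\in\BMO_{\Delta_D}$ there is $h\in\K_{\Delta_D}$
with $\|f-h\|_{\BMO}\le C\|f\|_{\BMO_{\Delta_D}}$.

{\rm (ii)} Each $f\in\BMO$ satisfies
$\|f\|_{\BMO_{\Delta_N}}\le C\|f\|_{\BMO}$.

{\rm (iii)} If $L=\Delta_D$ or $\Delta_{DN}$, then the $\BMO$ function
$\ell$ is not in $\BMO_L$.

{\rm (iv)} If $L=\Delta_N$ or $\Delta_{DN}$, then $\chi\ell\in\BMO_L$,
but $\chi\ell+h\notin\BMO$ for every $h\in\K_L$.
\end{theorem}

Since $\BMO_L$ contains both $\K_L$ and the constants, (iii) is also
unaffected by a change of representative. Part (i) is contained in the
next proposition.

\begin{prop}\label{key}
Let $L=\Delta_D$ and $f\in\BMO_L$. Then $h=\lim_{t\to\infty}P_tf$
exists at every point, $h\in\K_L$, and
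$\|f-h\|_{\BMO}\le C\|f\|_{\BMO_L}$.
\end{prop}

\begin{proof}
Put $A=\|f\|_{\BMO_L}$ and let $\tau>0$. A ball of radius
$R\ge\sqrt\tau$ can be covered by at most $C(R/\sqrt\tau)^n$ balls of
radius $\sqrt\tau$. Hence $|f-P_\tau f|_B\le CA$ for every ball $B$ of
radius at least $\sqrt\tau$, and \eqref{gauss} with $r=\sqrt s$ gives
\begin{equation}\label{mean}
\big\|g_{2s}*|f-P_\tau f|\big\|_\infty\le CA,\qquad 0<\tau\le s .
\end{equation}
Since $P_sf-P_{s+\tau}f=P_s(f-P_\tau f)$, it follows from \eqref{lip}
that
$$
\Lip(P_sf-P_{s+\tau}f)\le CAs^{-1/2},\qquad 0<\tau\le s .
$$
Given $t>s$, apply this to consecutive terms of the sequence
$s,2s,\dots,2^ms,t$, where $2^ms<t\le2^{m+1}s$. We obtain
\begin{equation}\label{sum}
\Lip(P_sf-P_tf)\le CA\sum_{k\ge0}(2^ks)^{-1/2}\le CAs^{-1/2}.
\end{equation}

By ($\alpha$), $P_tf(0)=0$ for all $t$. So \eqref{sum} shows that
$P_tf(x)$ satisfies the Cauchy criterion as $t\to\infty$, and that its
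limit $h(x)$ obeys, for every $s>0$,
\begin{equation}\label{limit}
\Lip(P_sf-h)\le CAs^{-1/2},\qquad
|P_sf(x)-h(x)|\le CAs^{-1/2}|x| .
\end{equation}
By the second inequality, $h\in\M$ and
$|P_{t+s}f-P_th|\le CAs^{-1/2}P_t(|\cdot|)$. Letting $s\to\infty$
yields $P_th=h$, so $h\in\K_L$.

Finally, let $B=B(z,r)$ and $c=(P_{r^2}f-h)(z)$. By the first
inequality in \eqref{limit},
\begin{equation}\label{osc}
|f-h-c|_B\le|f-P_{r^2}f|_B+r\Lip(P_{r^2}f-h)\le CA .
\end{equation}
Replacing $c$ by $(f-h)_B$ at most doubles the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to prove (ii), (iii) and (iv).

\smallskip
(ii) Let $L=\Delta_N$ and let $B$ have radius $r$. By ($\beta$),
$$
f-P_{r^2}f=(f-f_B)-P_{r^2}(f-f_B).
$$
The modulus of the first term has mean at most $\|f\|_{\BMO}$ on $B$.
By \eqref{bound}, \eqref{gauss} and \eqref{growth}, the second term is
bounded on $B$ by $C\sum_{k\ge0}4^{-k}(k+1)\|f\|_{\BMO}$.

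\smallskip
(iii) Since $\ell(rx)=\ell(x)+\log r$, property ($\gamma$) gives
$$
(\ell-P_{r^2}\ell)(rx)=(\ell-P_1\ell)(x)+(1-P_11)(x)\log r .
$$
Taking means over the unit ball $U$, we get
$$
|\ell-P_{r^2}\ell|_{B(0,r)}\ge|\log r|\,|1-P_11|_U-|\ell-P_1\ell|_U .
$$
By ($\beta$), $|1-P_11|_U>0$. So the right-hand side tends to infinity
as $r\to0$.

\smallskip
(iv) For both operators, ($\gamma$) gives
$\chi\ell-P_t(\chi\ell)=\chi\,(\ell-e^{-t\Delta_N}\ell)$. Hence
$\chi\ell\in\BMO_L$ by (ii). Now let $h\in\K_L$, $F=\chi\ell+h$ and
$M=\|h\|_{L^\infty(U)}<\infty$. If $B=B(0,r)$ with $r<1$, then for
almost every $x\in B\cap\Rn_+$,
$$
|F(x)-F_B|+|F(\tilde x)-F_B|\ge|F(x)-F(\tilde x)|\ge\log(1/r)-2M .
$$
Integration over $B\cap\Rn_+$ gives $|F-F_B|_B\ge\frac12\log(1/r)-M$,
which is unbounded as $r\to0$. Thus $F\notin\BMO$.
\end{proof}

\noindent
{\bf Remark.} The map $f\mapsto f-\lim_{t\to\infty}e^{-t\Delta_D}f$ is
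linear, and its null space is exactly $\K_{\Delta_D}$. So
Proposition~\ref{key} realizes the first inclusion as an explicit
linear injection of $\BMO_{\Delta_D}/\K_{\Delta_D}$ into the space of
$\BMO$ functions.

\section{The BMO space associated with the Laplacian}

Now let $L=\Delta$ on the uncut space, so that $P_tf=g_t*f$. With no
boundary condition available, we normalize $P_tf$ at the origin. This
gives the identification of $\BMO_\Delta$ with $\BMO$ due to Duong and
Yan \cite[Theorem~2.15]{DY1}.

\begin{prop}
Each $f\in\BMO$ satisfies $\|f\|_{\BMO_\Delta}\le C\|f\|_{\BMO}$.
Conversely, for each $f\in\BMO_\Delta$ there is $h\in\K_\Delta$ with
$\|f-h\|_{\BMO}\le C\|f\|_{\BMO_\Delta}$.
\end{prop}

\begin{proof}
The bounds \eqref{bound} and \eqref{lip} hold for $\Delta$, and
$P_t1=1$. So the proof of Theorem~\ref{main}(ii) gives the first
assertion. For the second, put $A=\|f\|_{\BMO_\Delta}$. The derivation
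of \eqref{mean} and \eqref{sum} is unchanged. Hence
$h=\lim_{s\to\infty}(P_sf-P_sf(0))$ exists, and \eqref{limit} holds
with $P_sf-P_sf(0)$ in place of $P_sf$. In particular $h\in\M$, and
\eqref{osc} gives $\|f-h\|_{\BMO}\le CA$.

Applying $P_t$ to the second inequality in \eqref{limit}, we find that
$$
P_th=\lim_{s\to\infty}\big(P_{t+s}f-P_sf(0)\big)=h+c(t),
$$
where $c(t)=\lim_{s\to\infty}P_s(P_tf-f)(0)$. By \eqref{mean},
$|c(t)|\le CA$ for all $t$. On the other hand, $P_{2t}=P_tP_t$ and
$P_t1=1$ imply $c(2t)=2c(t)$. Therefore $c(t)=0$ for all $t$, and
$h\in\K_\Delta$.
\end{proof}

\end{document}
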